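\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\mdim}{\operatorname{\mu dim}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}

\numberwithin{equation}{section}

\begin{document}

\title[Metric-dependent dimension functions]
{Metric-dependent dimension functions and two problems of Nagami and Roberts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all numerical relations between the covering dimension, the metric dimension $\mdim$, and the dimension functions $d_{2}$ and $d_{3}$ of Nagami and Roberts. We prove that $\dim X \leq 2d_{2}(X)$ for every metric space $X$, which strengthens the inequalities of Kat\v{e}tov and Hodel. We also construct separable metric spaces with $d_{3} < \mdim$. This answers two questions raised by Nagami and Roberts in 1967. More generally, non-negative integers $a,b,c,d$ are the values of $d_{2}, d_{3}, \mdim, \dim$ on some metric space if and only if $a \leq b \leq c \leq d \leq 2a$.
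\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
The dimension of a compact metric space can be described by covers of small mesh, or by partitions between sets lying at a positive distance from each other. Without compactness these descriptions lead to different invariants, which depend on the metric. The oldest of them is Alexandroff's metric dimension $\mdim$. Sitnikov \cite{sit} found a set $X \subseteq \R^{3}$ with $\mdim X = 1$ and $\dim X = 2$, and Kat\v{e}tov \cite{kat} proved that $\dim X \leq 2\mdim X$ for all metric spaces. Every pair of values allowed by $\mdim \leq \dim \leq 2\mdim$ is known to occur (see \cite{goto}).

The invariants based on partitions were introduced by Nagami and Roberts \cite{nr1}, \cite{nr2}. Call a pair of closed sets \emph{distant} if the distance between them is positive. Then $d_{2}(X) \leq n$ means that any $n+1$ distant pairs admit partitions with empty intersection, and $d_{3}(X) \leq n$ means that any finite collection of distant pairs admits partitions no $n+1$ of which have a common point (see Section \ref{S:pre} for details). Nagami and Roberts showed that
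\[ d_{2}(X) \leq d_{3}(X) \leq \mdim X \leq \dim X , \]
that the first inequality can be strict, and that the second is an equality for totally bounded spaces. Among the problems posed in \cite{nr2} are the following two.
\begin{itemize}
\item[(A)] Does the inequality $\dim X \leq 2d_{2}(X)$ hold for all metric spaces?
\item[(B)] Is there a metric space with $d_{3}(X) < \mdim X$?
\end{itemize}
The closest earlier result known to us is Hodel's inequality $\dim X \leq 2d_{3}(X)$ \cite{hodel}. We know of no published answer to either question. Both answers turn out to be positive.

{\bf Kat\v{e}tov's inequality for $d_{2}$ (Theorem \ref{T:katetov}).} {\em For every metric space $X$, separable or not, $\dim X \leq 2d_{2}(X)$.}

\noindent Equivalently, every metric space of dimension at least $2k+1$ has a Lipschitz map into $\R^{k+1}$ with a stable value (Corollary \ref{C:stable}).

The whole of the factor $2$ can be taken up by the step from $d_{3}$ to $\mdim$, and also by the step from $d_{2}$ to $d_{3}$.

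{\bf The gap between $d_{3}$ and $\mdim$ (Theorem \ref{T:second}).} {\em For $1 \leq k \leq j \leq 2k$ there is a separable metric space $X$ with $d_{3}(X) \leq k$ and $\mdim X = \dim X = j$.}

{\bf The gap between $d_{2}$ and $d_{3}$ (Theorem \ref{T:first}).} {\em For $1 \leq k \leq j \leq 2k$ there is a totally bounded metric space $X$ with $d_{2}(X) \leq k$ and $d_{3}(X) = \dim X = j$.}

Together these results describe the joint range of the four functions.

{\bf Characterization of the possible values (Theorem \ref{T:all}).} {\em For non-negative integers $a,b,c,d$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] there is a metric space $X$ with $d_{2}(X) = a$, $d_{3}(X) = b$, $\mdim X = c$ and $\dim X = d$;
\item[(ii)] there is such a space which is separable and topologically complete;
\item[(iii)] $a \leq b \leq c \leq d \leq 2a$.
\end{itemize}}

For the inequality we divide the space into layers and treat even and odd layers separately, an idea which goes back to Kat\v{e}tov. Applied directly, it needs two groups of $k+1$ partitions and gives only $\dim \leq 2d_{2}+1$. A zigzag construction allows the two groups to share one partition.

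The examples are obtained, as in \cite{sit} and \cite{nr2}, by removing countably many closed sets from a manifold. In our case the removed sets may intersect each other, and the dimension of what remains is detected by a cup power of the class of a double covering. The answer to (B) also uses Milman's theorem that a Lipschitz function on a sphere of high dimension is almost constant on a large subsphere.

\section{Preliminaries}\label{S:pre}
Metric spaces whose dimensions are considered are assumed to be non-empty. Maps are continuous, and $\R^{n}$ carries the maximum norm whenever it is the target of a map being approximated. We write $H^{\ast}$ for \v{C}ech cohomology with coefficients in $\Z/2$, and $H^{\ast}_{c}$ for the corresponding cohomology with compact supports.

A closed set $C$ is a \emph{partition} between disjoint closed subsets $A$ and $B$ of a metric space $(X,\rho)$ if $X \setminus C$ is the union of two disjoint open sets, one containing $A$ and the other containing $B$. Equivalently, $C = \varphi^{-1}(0)$ for a map $\varphi \colon X \to [-1,1]$ which equals $-1$ on $A$ and $1$ on $B$. The pair $(A,B)$ is \emph{distant} if $\rho(A,B) > 0$ or one of the two sets is empty. In this case there is a Lipschitz function equal to $-1$ on $A$ and to $1$ on $B$.

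An indexed family of sets has \emph{multiplicity} at most $n$ if each point belongs to at most $n$ of its members. For $n \geq 0$ we write:
\begin{itemize}
\item $d_{2}(X,\rho) \leq n$ if for any distant pairs $(A_{1},B_{1}), \dots, (A_{n+1},B_{n+1})$ there are partitions $C_{i}$ between $A_{i}$ and $B_{i}$ with $\bigcap_{i} C_{i} = \emptyset$;
\item $d_{3}(X,\rho) \leq n$ if for any $r$ and any distant pairs $(A_{1},B_{1}), \dots, (A_{r},B_{r})$ there are partitions $C_{i}$ between $A_{i}$ and $B_{i}$ forming a family of multiplicity at most $n$;
\item $\mdim (X,\rho) \leq n$ if $X$ has open covers of arbitrarily small mesh and multiplicity at most $n+1$.
\end{itemize}
The value of each function is the least such $n$, or $\infty$ if there is none. We omit $\rho$ when it is clear which metric is meant.

We now list the results which are used in the proofs.

\begin{thm}[\cite{nr2}]\label{T:chain}
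Every metric space satisfies $d_{2}(X) \leq d_{3}(X) \leq \mdim X \leq \dim X$. If $X$ is totally bounded, then $d_{3}(X) = \mdim X$.
\end{thm}

\begin{thm}[Eilenberg--Otto, Hemmingsen; see \cite{eng}]\label{T:eo}
A normal space satisfies $\dim X \leq n$ if and only if any $n+1$ pairs of disjoint closed subsets of $X$ admit partitions with empty intersection.
\end{thm}

\begin{thm}[Sierpi\'{n}ski; see \cite{enggt}]\label{T:sier}
If a continuum is covered by countably many pairwise disjoint closed sets, then it is contained in one of them.
\end{thm}

\begin{thm}[\cite{spanier}]\label{T:taut}
Let $Y$ be an arbitrary subset of a metrizable space $E$. A class in $H^{\ast}(E)$ which vanishes on $Y$ vanishes on some open neighbourhood of $Y$.
\end{thm}

\begin{thm}[\cite{rs}, Chapter 5]\label{T:gp}
Let $P$ and $Q$ be compact subpolyhedra of a metrized $m$-dimensional PL manifold $M$ without boundary. For every $\varepsilon > 0$ there is a PL homeomorphism $h$ of $M$, isotopic and $\varepsilon$-close to the identity, such that
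\[ \dim (h(P) \cap Q) \leq \max\{ -1,\ \dim P + \dim Q - m\} . \]
\end{thm}

\begin{thm}[\cite{milman}; see also \cite{ms}]\label{T:milman}
For every $n$ and every $\varepsilon > 0$ there is an $N$ such that each $1$-Lipschitz real function on the unit sphere of an $N$-dimensional Euclidean space has oscillation less than $\varepsilon$ on the unit sphere of some $n$-dimensional linear subspace.
\end{thm}

We also use three standard facts: the countable sum theorem for $\dim$; the fact that the points of $\R^{m}$ with at most $j$ rational coordinates form a set of dimension at most $j$ (for both see \cite{eng}); and McShane's theorem that a Lipschitz real function on a subset of a metric space has a Lipschitz extension over the whole space.

\section{Kat\v{e}tov's inequality for the dimension function $d_{2}$}\label{S:inequality}

\subsection{Characterization of $d_{2}$ in terms of Lipschitz maps}
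We begin with the metric version of the classical relation between partitions and unstable values.

\begin{lem}\label{L:approx}
For a metric space $X$ and $k \geq 0$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $d_{2}(X) \leq k$;
\item[(b)] for every Lipschitz map $f \colon X \to \R^{k+1}$ and every $\varepsilon > 0$ there is a map $g \colon X \to \R^{k+1} \setminus \{0\}$ with $|g - f| \leq \varepsilon$.
\end{itemize}
\end{lem}
\begin{proof}
(a) $\Rightarrow$ (b). The pairs $A_{i} = \{ f_{i} \leq -\varepsilon/2\}$, $B_{i} = \{ f_{i} \geq \varepsilon/2\}$ are distant. Hence there are maps $\varphi_{i} \colon X \to [-1,1]$, $1 \leq i \leq k+1$, without a common zero, such that $\varphi_{i} = -1$ on $A_{i}$ and $\varphi_{i} = 1$ on $B_{i}$. Put $g_{i} = \varphi_{i} \cdot \max\{ |f_{i}|, \varepsilon/2\}$. On $A_{i} \cup B_{i}$ we have $g_{i} = f_{i}$. Elsewhere both $|f_{i}|$ and $|g_{i}|$ are at most $\varepsilon/2$.

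(b) $\Rightarrow$ (a). Given $k+1$ distant pairs $(A_{i},B_{i})$, choose Lipschitz functions $f_{i}$ equal to $-1$ on $A_{i}$ and to $1$ on $B_{i}$, and apply (b) with $\varepsilon = 1/2$. The sets $g_{i}^{-1}(0)$ are partitions with empty intersection.
\end{proof}

\subsection{Approximation with a variable error}
To deal with pairs which are not distant, we have to replace the constant $\varepsilon$ by a positive function whose infimum may be zero. This is possible at the cost of $k$ additional coordinates.

\begin{pro}\label{P:zigzag}
Let $d_{2}(X) \leq k$, and let $f \colon X \to \R^{2k+1}$ and $\delta \colon X \to (0,1]$ be Lipschitz. Then there is a map $g \colon X \to \R^{2k+1} \setminus \{0\}$ such that $|g(x) - f(x)| < \delta(x)$ for every $x \in X$.
\end{pro}
\begin{proof}
Write $f = (p,s,q)$, where $p,q \colon X \to \R^{k}$ and $s \colon X \to \R$, and let $t = -\log_{2}\delta \colon X \to [0,\infty)$. The index $n$ below runs over $\Z$.

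Let $z \colon \R \to \R$ be the function which is affine on each interval $[n,n+1]$ and satisfies $z(n) = (-1)^{n}2^{-n-2}$. Let $\ell_{n} \colon \R \to \R$ be the continuous function which coincides with $z$ on $[n,n+1]$, is affine on $[n-1,n+2]$, and is constant on each of the two remaining rays. The function $y \mapsto \ell_{n}(-\log_{2}y)$ is piecewise smooth on $(0,1]$ and constant near $0$, so it is Lipschitz. Therefore
\[ u_{n} = s - \ell_{n} \circ t \]
is a Lipschitz function on $X$. Put $w_{n} = p$ for even $n$ and $w_{n} = q$ for odd $n$. By Lemma \ref{L:approx} there are maps
\[ (w_{n}',u_{n}') \colon X \to (\R^{k} \times \R) \setminus \{0\} \]
which differ from $(w_{n},u_{n})$ by at most $\varepsilon_{n} = 2^{-n-4}$. We assemble $g = (p',s',q')$ from these maps.

First we define $s'$. The slope of $z$ on $[n,n+1]$ is $(-1)^{n+1}\, 3 \cdot 2^{-n-3}$. Consequently
\begin{equation}\label{E:difference}
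u_{n} - u_{n-1} = (-1)^{n}\, 9 \cdot 2^{-n-3}\,(t-n) \quad \text{wherever } |t-n| \leq 1 .
\end{equation}
Let $m_{n}$ stand for $\max$ if $n$ is even and for $\min$ if $n$ is odd. The sets
\[ V_{n} = t^{-1}\left[ n-\tfrac14, n+\tfrac14\right] \quad \text{and} \quad E_{n} = t^{-1}\left[ n+\tfrac14, n+\tfrac34\right] \]
form a locally finite closed cover of $X$. By \eqref{E:difference}, on $V_{n}$ the function $m_{n}(u_{n-1},u_{n})$ equals $u_{n-1}$ where $t \leq n$ and equals $u_{n}$ where $t \geq n$. Thus
\begin{equation}\label{E:zigzag}
s - z \circ t =
\begin{cases}
m_{n}(u_{n-1},u_{n}) & \text{on } V_{n},\\
u_{n} & \text{on } E_{n}.
\end{cases}
\end{equation}
Now let
\[ s' =
\begin{cases}
m_{n}(u_{n-1}',u_{n}') & \text{on } V_{n},\\
u_{n}' & \text{on } E_{n}.
\end{cases} \]
At the points where $t = n \pm \frac14$, formula \eqref{E:difference} gives
\[ |u_{n} - u_{n-1}| = 9 \cdot 2^{-n-5} > 6 \cdot 2^{-n-5} = \varepsilon_{n-1} + \varepsilon_{n} , \]
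so that $u_{n}' - u_{n-1}'$ has the same sign as $u_{n} - u_{n-1}$. Hence $m_{n}(u_{n-1}',u_{n}')$ equals $u_{n-1}'$ on $V_{n} \cap E_{n-1}$ and equals $u_{n}'$ on $V_{n} \cap E_{n}$. This shows that $s'$ is well defined and continuous. Its definition also implies the following property:
\begin{equation}\label{E:select}
\text{for each } x \text{ there is an } n \text{ with } s'(x) = u_{n}'(x) \text{ and } n - \tfrac14 \leq t(x) \leq n + \tfrac54 .
\end{equation}

Next we define $p'$ and $q'$. Let $\theta_{n} \colon \R \to [0,1]$ be equal to $1$ on $[n-\frac14, n+\frac54]$, equal to $0$ outside $(n-\frac34, n+\frac74)$, and affine on the two intervals in between. The functions $\theta_{n}$ with even indices form a locally finite partition of unity on $\R$, and so do those with odd indices. Put
\[ p' = \sum_{n \text{ even}} (\theta_{n} \circ t)\, w_{n}' , \qquad q' = \sum_{n \text{ odd}} (\theta_{n} \circ t)\, w_{n}' . \]

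Let $x \in X$, and choose $n$ as in \eqref{E:select}. Then $\theta_{n}(t(x)) = 1$, so one of the vectors $p'(x)$, $q'(x)$ equals $w_{n}'(x)$. Since $s'(x) = u_{n}'(x)$ and $(w_{n}'(x),u_{n}'(x)) \neq 0$, we have $g(x) \neq 0$.

It remains to estimate the error. Every index $n$ for which $w_{n}'$ or $u_{n}'$ contributes to $g(x)$ satisfies $t(x) < n+2$, and therefore $\varepsilon_{n} < \delta(x)/4$. So $p'(x)$ and $q'(x)$ differ from $p(x)$ and $q(x)$ by less than $\delta(x)/4$. By \eqref{E:zigzag}, $s'(x)$ differs from $s(x) - z(t(x))$ by less than $\delta(x)/4$. Finally,
\[ |z(t(x))| \leq 2^{-\lfloor t(x) \rfloor - 2} < \delta(x)/2 . \]
Hence $|g(x) - f(x)| < \delta(x)$.
\end{proof}

\begin{thm}\label{T:katetov}
Every metric space $(X,\rho)$ satisfies $\dim X \leq 2d_{2}(X,\rho)$.
\end{thm}
\begin{proof}
We may assume that $k = d_{2}(X)$ is finite. Let $(A_{i},B_{i})$, $1 \leq i \leq 2k+1$, be pairs of disjoint closed sets. By Theorem \ref{T:eo} it suffices to find partitions with empty intersection. If one of the sets is empty, then the corresponding partition can be taken empty. Otherwise put
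\[ f_{i}(x) = \rho(x,A_{i}) - \rho(x,B_{i}), \qquad \delta(x) = \min\Big\{ 1,\ \min_{i}\big( \rho(x,A_{i}) + \rho(x,B_{i})\big)\Big\} . \]
These functions are Lipschitz and $\delta$ is positive. Moreover, $f_{i} \leq -\delta$ on $A_{i}$ and $f_{i} \geq \delta$ on $B_{i}$. Let $g$ be given by Proposition \ref{P:zigzag}. Then $g_{i} < 0$ on $A_{i}$ and $g_{i} > 0$ on $B_{i}$. So the sets $g_{i}^{-1}(0)$ are partitions, and they have no common point.
\end{proof}

A point $y$ is a \emph{stable value} of a map $f \colon X \to \R^{n}$ if it lies in the image of every map which is uniformly close enough to $f$.

\begin{cor}\label{C:stable}
If $X$ is a metric space with $\dim X \geq 2k+1$, then some Lipschitz map $X \to \R^{k+1}$ has a stable value.
\end{cor}
\begin{proof}
By Theorem \ref{T:katetov}, $d_{2}(X) > k$. Hence condition (b) of Lemma \ref{L:approx} fails.
\end{proof}

\section{Cohomology classes on complements of polyhedra}\label{S:complements}

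In this section we prepare the lower bounds needed for our examples.

\subsection{Double coverings and metric dimension}

\begin{lem}\label{L:power}
Let $\xi \in H^{1}(X)$ be the class of a double covering of a metric space $X$. Suppose that, for some $\varepsilon > 0$, the covering is trivial over every open set of diameter less than $\varepsilon$. If $\xi^{j} \neq 0$, where $j \geq 1$, then $\mdim X \geq j$.
\end{lem}
\begin{proof}
Otherwise $X$ has an open cover $\mathcal U$ of mesh less than $\varepsilon$ and multiplicity at most $j$. Consider the cohomology $H^{\ast}(\mathcal U)$ of this cover with coefficients in the sheaf of locally constant $\Z/2$-valued functions. The transition functions of the covering show that $\xi$ lies in the image of the ring homomorphism $H^{\ast}(\mathcal U) \to H^{\ast}(X)$. No $j+1$ distinct members of $\mathcal U$ intersect, so $H^{j}(\mathcal U) = 0$. Thus $\xi^{j} = 0$, a contradiction.
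\end{proof}

For a real Hilbert space $H$, of finite or infinite dimension, let $P(H)$ be the quotient of its unit sphere by the antipodal map, with the metric
\[ \sigma([a],[b]) = \min\{ \|a-b\|, \|a+b\|\} . \]
If $\sigma([a],[b]) < 1$, then $\langle a,b\rangle \neq 0$, and we can select the representative $b$ with $\langle a,b\rangle > 0$. Hence the covering of $P(H)$ by the sphere is trivial over every set of diameter less than $1$.

\subsection{A cohomological sum theorem}
The next lemma is a cohomological form of known generalizations of Sierpi\'{n}ski's theorem; compare \cite{dijkstra} and the results on strong Cantor manifolds and Mazurkiewicz manifolds in \cite{kktv}. We include a proof of the version which we need.

\begin{lem}\label{L:sum}
Let $q \geq 2$, and let a metrizable compactum $F$ be the union of countably many closed sets $F_{i}$ such that $\dim (F_{i} \cap F_{l}) \leq q-2$ for $i \neq l$. If $v \in H^{q}(F)$ vanishes on each $F_{i}$, then $v = 0$.
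\end{lem}
\begin{proof}
Suppose that $v \neq 0$. By the continuity of \v{C}ech cohomology and Zorn's lemma, there is a minimal closed set on which $v$ does not vanish. Replacing $F$ by this set, we may assume that $v$ vanishes on every proper closed subset of $F$. By the Baire theorem one of the sets $F_{i}$, say $F_{1}$, has non-empty interior. Also $F_{1} \neq F$. Choose non-empty open sets $O_{0}$ and $O_{1}$ with $\Cl O_{0} \subseteq F_{1}$ and $\Cl O_{1} \cap F_{1} = \emptyset$.

The proper closed subsets $F \setminus O_{0}$ and $F \setminus O_{1}$ cover $F$. Let $E$ be their intersection. By the Mayer--Vietoris sequence, $v$ is the coboundary of a class $w \in H^{q-1}(E)$. The set $Y = \bigcup_{i \neq l}(F_{i} \cap F_{l})$ has dimension at most $q-2$, so $w$ vanishes on $Y \cap E$. By Theorem \ref{T:taut} there is an open set $W \subseteq F$ such that $Y \subseteq W$ and $w$ vanishes on $W \cap E$.

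The closed sets $F_{i} \setminus W$ are pairwise disjoint. By Theorem \ref{T:sier}, a component of the compactum $F \setminus W$ which meets $\Cl O_{0}$ lies in $F_{1}$, and therefore misses $\Cl O_{1}$. Since components and quasi-components of a compactum coincide, $F \setminus W$ is the union of disjoint closed sets $G_{0} \supseteq \Cl O_{0} \setminus W$ and $G_{1} \supseteq \Cl O_{1} \setminus W$. The closed sets $G_{0} \cup \Cl O_{0}$ and $G_{1} \cup \Cl O_{1}$ are disjoint. Take a map $\varphi \colon F \to [0,1]$ equal to $0$ on the first and to $1$ on the second. Then
\[ \{ \varphi \geq \tfrac12\} \subseteq F \setminus O_{0}, \qquad \{ \varphi \leq \tfrac12\} \subseteq F \setminus O_{1}, \qquad \{ \varphi = \tfrac12\} \subseteq W \cap E . \]
By the naturality of the Mayer--Vietoris sequence, $v$ is the coboundary of the restriction of $w$ to $\{ \varphi = \frac12\}$. This restriction is zero, a contradiction.
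\end{proof}

\subsection{Removing polyhedra in general position}

\begin{pro}\label{P:remove}
Let $1 \leq k \leq j \leq 2k$, and let $M$ be a separable metrized PL manifold without boundary of dimension $m \geq j+2$. Let $u \in H^{j}(M)$ and $v \in H_{c}^{m-j}(M)$ satisfy $u \smile v \neq 0$ in $H^{m}_{c}(M)$. Suppose that $P_{1},P_{2},\dots$ are compact subpolyhedra of $M$ with
\[ \dim P_{i} \leq m-k-1 \quad \text{and} \quad v|P_{i} = 0 , \]
and that $\varepsilon_{1},\varepsilon_{2},\dots$ are positive numbers. Then there are homeomorphisms $h_{i}$ of $M$ and a $G_{\delta}$-set $X \subseteq M$ such that:
\begin{itemize}
\item[(a)] $h_{i}$ is $\varepsilon_{i}$-close to the identity and $X \cap h_{i}(P_{i}) = \emptyset$ for each $i$;
\item[(b)] $u|X \neq 0$ and $\dim X = j$.
\end{itemize}
\end{pro}
\begin{proof}
Put $q = m-j \geq 2$. Triangulate $M$ and identify each $m$-simplex affinely with a simplex in $\R^{m}$. Its points with at least $j+1$ rational coordinates form a countable union of compact convex polyhedra of dimension at most $q-1$. List these polyhedra, for all $m$-simplices, as $Z_{1},Z_{2},\dots$. By the countable sum theorem,
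\begin{equation}\label{E:nobeling}
\dim\Big( M \setminus \bigcup_{i} Z_{i}\Big) \leq j .
\end{equation}

We construct compact subpolyhedra $R_{1},R_{2},\dots$ by induction. With $S_{0} = \emptyset$ and $S_{n} = R_{1} \cup \dots \cup R_{n}$, they will satisfy
\begin{equation}\label{E:pieces}
\dim R_{n} \leq m-k-1, \qquad v|R_{n} = 0, \qquad \dim (R_{n} \cap S_{n-1}) \leq q-2 .
\end{equation}

For $n = 2i-1$ let $R_{n} = \Cl (Z_{i} \setminus S_{n-1})$. The first two conditions hold because $\dim R_{n} \leq q-1 \leq m-k-1$. For the third, triangulate $Z_{i}$ so that $Z_{i} \cap S_{n-1}$ is a subcomplex. Then $R_{n}$ is the union of the simplices which are not in this subcomplex, and each of them meets the subcomplex in proper faces only.

For $n = 2i$ let $R_{n} = h_{i}(P_{i})$, where $h_{i}$ is given by Theorem \ref{T:gp} applied to $P_{i}$, $S_{n-1}$ and $\varepsilon_{i}$. The third condition holds since
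\[ 2(m-k-1) - m = m-2k-2 \leq q-2 . \]
The second holds since $h_{i}$ is homotopic to the identity and restriction to a compact set factors through $H^{q}(M)$.

Let $X = M \setminus \bigcup_{n} R_{n}$. Then (a) is satisfied. Moreover, $X$ misses every $Z_{i}$, so $\dim X \leq j$ by \eqref{E:nobeling}.

Let $U$ be any open set in $M$ containing $X$, and put $F = M \setminus U$. The one-point compactification $F^{+}$ is covered by the closed sets $F \cap R_{n}$ and $\{\infty\}$ (the point $\infty$ is isolated if $F$ is compact). By \eqref{E:pieces} and Lemma \ref{L:sum}, the restriction of $v$ to $H^{q}_{c}(F) = H^{q}(F^{+})$ is zero. The exact sequence
\[ H^{q}_{c}(U) \xrightarrow{\ \iota\ } H^{q}_{c}(M) \longrightarrow H^{q}_{c}(F) \]
shows that $v = \iota(v')$ for some $v'$. Then $\iota\big( (u|U) \smile v'\big) = u \smile v \neq 0$, and so $u|U \neq 0$. Since $U$ was arbitrary, Theorem \ref{T:taut} gives $u|X \neq 0$. In particular, $\dim X \geq j$.
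\end{proof}

\section{Spaces with non-coinciding dimensions}\label{S:examples}

\subsection{The gap between $d_{2}$ and $d_{3}$}

\begin{thm}\label{T:first}
Let $1 \leq k \leq j \leq 2k$. There is a $G_{\delta}$-subset $X$ of $(\RP^{4k},\sigma)$ such that $d_{2}(X) \leq k$ and $d_{3}(X) = \mdim X = \dim X = j$.
\end{thm}
\begin{proof}
Let $m = 4k$, $M = \RP^{m}$ and $q = m-j$. Then $q \geq j$ and $q \geq 2$. Let $\xi$ be the generator of $H^{1}(M)$, and put $u = \xi^{j}$, $v = \xi^{q}$. We have $u \smile v \neq 0$.

We claim that if $A$ and $B$ are disjoint compact subpolyhedra of $M$, then $v$ vanishes on at least one of them. Indeed, if $v|A \neq 0$, then $A$ carries the non-zero element of $H_{q}(M;\Z/2)$. The Poincar\'{e} dual $\xi^{j}$ of this element vanishes on $M \setminus A$, and hence on $B$. Therefore $v = \xi^{q-j}\xi^{j}$ vanishes on $B$.

Let $f \colon M \to \R^{k+1}$ be affine on the simplices of a triangulation of $M$. The images of those simplices on which $f$ has rank at most $k$ form a nowhere dense closed set. For $y$ outside this set, $f^{-1}(y)$ is a subpolyhedron of dimension at most $m-k-1$. By the claim, $v$ vanishes on all fibers of $f$ with at most one exception. So, after subtracting an arbitrarily small constant vector from $f$, we have
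\begin{equation}\label{E:good}
\dim f^{-1}(0) \leq m-k-1 \quad \text{and} \quad v|f^{-1}(0) = 0 .
\end{equation}
Thus the PL maps satisfying \eqref{E:good} are dense in the separable space $C(M,\R^{k+1})$. Take a countable dense set of such maps, and list it as $f_{1},f_{2},\dots$ with each map repeated infinitely often.

Let $P_{i} = f_{i}^{-1}(0)$. Choose $\varepsilon_{i} > 0$ so that the values of $f_{i}$ at $\varepsilon_{i}$-close points differ by less than $1/i$. Let $h_{i}$ and $X$ be given by Proposition \ref{P:remove}. The maps $f_{i} \circ h_{i}^{-1}$ are still dense in $C(M,\R^{k+1})$, and none of them has a zero in $X$. Every Lipschitz map $X \to \R^{k+1}$ extends over $M$, so Lemma \ref{L:approx} gives $d_{2}(X) \leq k$.

On the other hand, $\xi^{j}|X \neq 0$, and therefore $\mdim X \geq j$ by Lemma \ref{L:power}. Since $\dim X = j$ and $X$ is totally bounded, Theorem \ref{T:chain} yields $d_{3}(X) = \mdim X = j$.
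\end{proof}

\subsection{The gap between $d_{3}$ and $\mdim$}
We start with a space of Sitnikov's type and enlarge its metric. The new metric makes a certain double covering trivial over all small sets, and this raises $\mdim$. At the same time, any finite collection of Lipschitz functions remains almost constant on a sequence of slices which cut the ambient manifold into compact blocks. This keeps $d_{3}$ small.

\begin{thm}\label{T:second}
Let $1 \leq k \leq j \leq 2k$. There is a separable topologically complete space $X$ with $\dim X = j$ which has two bounded compatible metrics $\rho_{0}$ and $\rho$ such that:
\begin{itemize}
\item[(a)] $\rho_{0}$ is totally bounded and $\mdim (X,\rho_{0}) \leq k$;
\item[(b)] $d_{3}(X,\rho) \leq k$ and $\mdim (X,\rho) = j$.
\end{itemize}
\end{thm}
\begin{proof}
Let $n = 2k+1$ and $m = n+1$. Let $M^{\ast}$ be the suspension of $\RP^{n}$, regarded as a compact polyhedron, with suspension points $p_{-}$ and $p_{+}$. Fix a metric $\rho_{0}$ on $M^{\ast}$. We identify the PL manifold $M = M^{\ast} \setminus \{ p_{-},p_{+}\}$ with $\RP^{n} \times \R$ in such a way that the slices $\Sigma_{t} = \RP^{n} \times \{t\}$ converge to $p_{\pm}$ as $t \to \pm\infty$.

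\emph{Step 1. The space $X$.} Let $\xi \in H^{1}(M)$ be the class of the covering $S^{n} \times \R \to M$, and let $u = \xi^{j}$. Let $v \in H^{m-j}_{c}(M)$ be the cross product of the generators of $H^{n-j}(\RP^{n})$ and $H^{1}_{c}(\R)$. Then $u \smile v \neq 0$. Since $H^{1}(\R) = 0$, the image of $v$ in $H^{m-j}(M)$ is zero. So $v$ vanishes on every compact subset of $M$.

Let $K_{1},K_{2},\dots$ be triangulations of $M^{\ast}$ which have $p_{\pm}$ among their vertices and whose meshes tend to zero. Let $\mathcal U_{i}$ consist of the open stars, in the barycentric subdivision of $K_{i}$, of the barycenters of the simplices of $K_{i}$ of dimension at most $k$. Different simplices of the same dimension give disjoint stars, so $\mathcal U_{i}$ has multiplicity at most $k+1$. The set $P_{i} = M^{\ast} \setminus \bigcup \mathcal U_{i}$ is the subcomplex spanned by the remaining barycenters. It is a compact subpolyhedron of $M$ of dimension at most $m-k-1$.

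Apply Proposition \ref{P:remove} with the metric $\rho_{0}$ and $\varepsilon_{i} = 1/i$. We obtain a $G_{\delta}$-set $X \subseteq M$ with $\dim X = j$ and $\xi^{j}|X \neq 0$. The sets $X \cap h_{i}(U \cap M)$, $U \in \mathcal U_{i}$, form an open cover of $X$ of multiplicity at most $k+1$, whose $\rho_{0}$-mesh tends to zero as $i \to \infty$. This proves (a). By Theorem \ref{T:chain},
\begin{equation}\label{E:old}
d_{3}(X,\rho_{0}) \leq k .
\end{equation}

\emph{Step 2. The metric $\rho$.} Let $H$ be the separable infinite-dimensional real Hilbert space. Let $\mathcal V$ be the space of linear isometric embeddings of the Euclidean space $\R^{n+1}$ into $H$, with the operator norm. It is separable and path connected. Hence there is a continuous family $T_{t} \in \mathcal V$, $t \in \R$, such that $T_{-t} = T_{t}$ and the set $\{ T_{t} \colon t \geq N\}$ is dense in $\mathcal V$ for every $N$. Define
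\[ \pi \colon M \to P(H), \qquad \pi([a],t) = [T_{t}a] , \]
and
\[ \rho(x,y) = \rho_{0}(x,y) + \sigma(\pi(x),\pi(y)), \qquad x,y \in M . \]
Since $\pi$ is continuous, $\rho$ is a bounded metric compatible with the topology of $M$.

The covering $S^{n} \times \R \to M$ is the pullback under $\pi$ of the covering of $P(H)$ by the sphere. It is therefore trivial over every set of $\rho$-diameter less than $1$. By Lemma \ref{L:power}, $\mdim (X,\rho) \geq j$. Equality follows from Theorem \ref{T:chain}.

\emph{Step 3. Slices of small oscillation.} Let $f_{1},\dots,f_{r}$ be Lipschitz real functions on $(M,\rho)$. We claim that the set of those $t$ for which every $f_{l}$ has oscillation less than $1$ on $\Sigma_{t}$ is unbounded both above and below.

The map $x \mapsto (x,\pi(x))$ embeds $(M,\rho)$ isometrically into $M^{\ast} \times P(H)$ with the sum metric. Extend the functions $f_{l}$ to functions $\widetilde f_{l}$ on this product with a common Lipschitz constant $\lambda > 0$. Consider the Lipschitz functions $a \mapsto \widetilde f_{l}(p_{+},[a])$ on the unit sphere of $H$. Starting with a subspace of sufficiently large finite dimension and applying Theorem \ref{T:milman} to these $r$ functions in succession, we find $T \in \mathcal V$ such that each of them has oscillation less than $1/3$ on $T(S^{n})$.

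There are arbitrarily large $t$ for which
\[ \sup_{x \in \Sigma_{t}}\rho_{0}(x,p_{+}) + \|T_{t} - T\| < \frac{1}{3\lambda} . \]
For such $t$ and all $a \in S^{n}$ we have $|f_{l}([a],t) - \widetilde f_{l}(p_{+},[Ta])| < 1/3$. So each $f_{l}$ has oscillation less than $1$ on $\Sigma_{t}$. The same argument with $p_{-}$ in place of $p_{+}$ gives values of $t$ tending to $-\infty$.

\emph{Step 4. The inequality $d_{3}(X,\rho) \leq k$.} Consider $r$ distant pairs in $(X,\rho)$, and let $(A_{l},B_{l})$, $1 \leq l \leq r$, be the pairs formed by their closures in $M$. These pairs are distant in $(M,\rho)$. Apply Step 3 to Lipschitz functions $f_{l}$ equal to $-1$ on $A_{l}$ and to $1$ on $B_{l}$. We obtain a strictly increasing sequence $(t_{i})_{i \in \Z}$, unbounded in both directions, such that for no $i$ and $l$ does the slice $\Sigma_{t_{i}}$ meet both $A_{l}$ and $B_{l}$.

For each $l$, add to $A_{l}$ all the slices $\Sigma_{t_{i}}$ which miss $B_{l}$, and add the remaining slices $\Sigma_{t_{i}}$ to $B_{l}$. The resulting sets $A_{l}'$ and $B_{l}'$ are disjoint and closed in $M$, and every slice $\Sigma_{t_{i}}$ is contained in one of them.

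Fix $i$, and let $Q_{i} = \RP^{n} \times [t_{i},t_{i+1}]$. The closure of $M^{\ast} \setminus Q_{i}$ consists of two disjoint cones, with bases $\Sigma_{t_{i}}$ and $\Sigma_{t_{i+1}}$. Let $A_{l,i}$ be the union of $A_{l}' \cap Q_{i}$ and those of the two cones whose base lies in $A_{l}'$. Define $B_{l,i}$ in the same way. These are disjoint compact subsets of $M^{\ast}$, so their traces on $X$ form a distant pair with respect to $\rho_{0}$. By \eqref{E:old} there are maps
\[ \varphi_{l,i} \colon X \to [-1,1], \qquad 1 \leq l \leq r, \]
such that $\varphi_{l,i}$ equals $-1$ on $X \cap A_{l,i}$ and $1$ on $X \cap B_{l,i}$, and at most $k$ of these $r$ maps vanish at any given point.

Now let $\varphi_{l} = \varphi_{l,i}$ on $X \cap Q_{i}$, for all $i \in \Z$. On $X \cap \Sigma_{t_{i}}$ the maps $\varphi_{l,i-1}$ and $\varphi_{l,i}$ are equal to the same constant $\pm 1$, and the blocks $Q_{i}$ form a locally finite closed cover of $M$. So $\varphi_{l}$ is well defined and continuous on $X$. It equals $-1$ on $X \cap A_{l}$ and $1$ on $X \cap B_{l}$. The sets $\varphi_{l}^{-1}(0)$ are therefore partitions for the given pairs, and they form a family of multiplicity at most $k$. This proves (b).
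\end{proof}

\section{Characterization of the possible values}\label{S:values}

By Theorems \ref{T:chain} and \ref{T:katetov}, if one of the four dimensions of a metric space is infinite, then all of them are. The finite values are described by the following statement.

\begin{thm}\label{T:all}
For non-negative integers $a,b,c,d$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] there is a metric space $X$ with $d_{2}(X) = a$, $d_{3}(X) = b$, $\mdim X = c$ and $\dim X = d$;
\item[(ii)] there is such a space which is separable and topologically complete;
\item[(iii)] $a \leq b \leq c \leq d \leq 2a$.
\end{itemize}
When these conditions hold, $X$ can be chosen totally bounded if and only if $b = c$.
\end{thm}
\begin{proof}
The implication (ii) $\Rightarrow$ (i) is trivial, and (i) $\Rightarrow$ (iii) follows from Theorems \ref{T:chain} and \ref{T:katetov}.

(iii) $\Rightarrow$ (ii). If $a = 0$, take a point. Otherwise let $k = a$ and consider four bounded metric spaces:
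\begin{itemize}
\item $X_{0}$ is the cube $[0,1]^{a}$;
\item $X_{1}$ is the space of Theorem \ref{T:first} with $j = b$;
\item $X_{2}$ is the space of Theorem \ref{T:second} with $j = c$ and the metric $\rho$;
\item $X_{3}$ is the space of Theorem \ref{T:second} with $j = d$ and the metric $\rho_{0}$.
\end{itemize}
In the cube all pairs of disjoint closed sets are distant, so $d_{2}(X_{0}) = a$ by Theorem \ref{T:eo}. Using Theorem \ref{T:chain}, we obtain the following values.
\[
\begin{array}{c|cccc}
 & d_{2} & d_{3} & \mdim & \dim \\ \hline
X_{0} & a & a & a & a \\
X_{1} & \leq a & b & b & b \\
X_{2} & \leq a & \leq a & c & c \\
X_{3} & \leq a & \leq a & \leq a & d
\end{array}
\]
Let $X$ be the disjoint union of these spaces, where the distance between points of different summands is a constant larger than all four diameters. Partitions and covers can be chosen in each summand separately, and can be restricted to each summand. Hence each of the four dimensions of $X$ is the maximum of the corresponding column, and $X$ is as required in (ii).

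If $b = c$, the summand $X_{2}$ can be omitted, and the resulting space is totally bounded. Conversely, total boundedness implies $b = c$ by Theorem \ref{T:chain}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dijkstra} J.~J.~Dijkstra, \emph{A generalization of the Sierpi\'{n}ski theorem}, Proc. Amer. Math. Soc. \textbf{91} (1984), 143--146.

\bibitem{enggt} R.~Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{eng} R.~Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, Lemgo, 1995.

\bibitem{goto} T.~Goto, \emph{A construction of a subspace in Euclidean space with designated values of dimension and metric dimension}, Proc. Amer. Math. Soc. \textbf{118} (1993), 1319--1321.

\bibitem{hodel} R.~E.~Hodel, \emph{Note on metric-dependent dimension functions}, Fund. Math. \textbf{61} (1967), 83--89.

\bibitem{kktv} A.~Karassev, P.~Krupski, V.~Todorov and V.~Valov, \emph{Generalized Cantor manifolds and homogeneity}, Houston J. Math. \textbf{38} (2012), 583--609; arXiv:0807.3756.

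\bibitem{kat} M.~Kat\v{e}tov, \emph{On the relation between the metric and topological dimension}, Czechoslovak Math. J. \textbf{8} (1958), 163--166 (Russian).

\bibitem{milman} V.~D.~Milman, \emph{A new proof of the theorem of A.~Dvoretzky on sections of convex bodies}, Funct. Anal. Appl. \textbf{5} (1971), 288--295.

\bibitem{ms} V.~D.~Milman and G.~Schechtman, \emph{Asymptotic Theory of Finite Dimensional Normed Spaces}, Lecture Notes in Math. 1200, Springer, Berlin, 1986.

\bibitem{nr1} K.~Nagami and J.~H.~Roberts, \emph{Metric-dependent dimension functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 601--604.

\bibitem{nr2} K.~Nagami and J.~H.~Roberts, \emph{A study of metric-dependent dimension functions}, Trans. Amer. Math. Soc. \textbf{129} (1967), 414--435.

\bibitem{rs} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, Berlin, 1972.

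\bibitem{sit} K.~A.~Sitnikov, \emph{An example of a two-dimensional set in three-dimensional Euclidean space allowing arbitrarily small deformations into a one-dimensional polyhedron, and a certain new characterization of the dimension of sets in Euclidean spaces}, Dokl. Akad. Nauk SSSR \textbf{88} (1953), 21--24 (Russian).

\bibitem{spanier} E.~H.~Spanier, \emph{Tautness for Alexander--Spanier cohomology}, Pacific J. Math. \textbf{75} (1978), 561--563.

\end{thebibliography}

\end{document}
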